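\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ff}{F^{\mathrm{full}}}
\newcommand{\Fh}{F^{\mathrm{half}}}
\newcommand{\Fb}{F^{\mathrm b}}
\newcommand{\Fi}{F^{\mathrm{in}}}
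\newcommand{\Fs}{F^{\mathrm{sp}}}
\newcommand{\Fl}{F^{\mathrm{line}}}
\newcommand{\Lf}{\cL_n^{\mathrm{full}}}
\newcommand{\Lh}{\cL_n^{\mathrm{half}}}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\hgt}{ht}

\title{The Bulk Phase Diagram of Half-Space Models:\\ Directed Landscape, Brownian and BBP Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the phase diagram of half-space exponential last passage percolation (LPP) and of the half-space log-gamma polymer, seen from a window whose distance to the boundary is much larger than $n^{2/3}$. Both models have an explicit critical time $T_c$. For time separations below $T_c$, the four-parameter field converges to the directed landscape. Above $T_c$, its fluctuations are the increments of a single Brownian motion, independent of the landscape. One uniform expansion describes both phases and the critical window between them. The transition had previously been located only for one pair of endpoints in LPP. We also prove, for both models, that the contribution of the boundary-touching paths undergoes a Baik--Ben Arous--P\'ech\'e transition. This establishes the GUE phase conjectured by X.~Zhang and identifies the crossover law. The main tool is a rank-one approximation of the boundary-touching partition function, accurate up to a bounded factor.
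\end{abstract}

\section{Introduction}

Planar random metrics and directed polymers in the Kardar--Parisi--Zhang class are expected to share one scaling limit, the directed landscape $\cL$ of Dauvergne, Ortmann and Vir\'ag \cite{DOV22}. This is known for exponential LPP \cite{DV21} and for the log-gamma polymer \cite{Zha25}. Each of these models has a solvable half-space version, in which paths stay on one side of the diagonal and the diagonal weights carry their own parameter.

A sufficiently attractive diagonal pins the paths and makes the fluctuations Gaussian. For paths started on the diagonal, this transition was proved at zero temperature in \cite{BR01,BBCS18} and for the log-gamma polymer in \cite{BW23,IMS22}. The pinned phase is studied further in \cite{DaZ24,Gin24,DiZ25}; in particular, Dimitrov and Zhou \cite{DiZ25} obtain a Brownian limit for geometric LPP from the origin with a fixed supercritical parameter. Dauvergne and L.~Zhang \cite{DZ26} constructed the half-space directed landscape, which describes LPP within distance $O(n^{2/3})$ of a boundary of strength $O(n^{-1/3})$. They remark that stronger attraction should lead to a limit built from one Brownian motion.

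The closest earlier work is that of X.~Zhang \cite{Zha26}, who placed the window at distance $f(n)n^{2/3}$ from a boundary of strength $g(n)n^{-1/3}$, with $f(n)\to\infty$. That paper proves that both models converge to $\cL$ if $g=o(f)$, and that convergence fails for large enough time separations if $g\asymp f$. For LPP and a single pair of endpoints, it locates the transition exactly and finds the limit laws. It leaves open the transition for the polymer and the behavior of the four-parameter field when $g$ is not $o(f)$. For the boundary-touching part it conjectures a GUE phase and leaves the crossover law unidentified \cite[Figure 1(b)]{Zha26}.

We settle these questions for both models, with no condition on the rate at which $f$ diverges.
\begin{itemize}
\item The field converges to $\cL$ locally uniformly on $\{t-s<T_c\}$ and diverges on $\{t-s>T_c\}$, for an explicit $T_c\in[0,\infty]$ (Theorem~\ref{thm:threshold}).
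\item On $\{t-s>T_c\}$, the recentered field converges locally uniformly to $B(t-\tau_+)-B(s+\tau_-)$. Here $B$ is a Brownian motion independent of $\cL$, and $\tau_-$ and $\tau_+$ are the times spent travelling to and from the boundary. The same expansion gives the process limit in the critical window (Theorem~\ref{thm:main} and Corollary~\ref{cor:phases}).
\item The boundary-touching part has this Brownian limit on the larger set $\{t-s>\tau_++\tau_-\}$. Its one-point law passes from GUE Tracy--Widom to Gaussian through the BBP family (Theorems~\ref{thm:main} and~\ref{thm:touch}).
\end{itemize}
Theorem~\ref{thm:threshold} allows every sequence of boundary parameters. The fluctuation results, like those of \cite{Zha26}, assume that the parameter of the diagonal weights stays away from $0$. The GUE and BBP limits of the boundary-touching part are proved for one pair of endpoints only.

The proofs of the first two theorems use no Pfaffian formula and no shift invariance. Take points $p$ and $q$ on the diagonal, far in the past and far in the future. The polymer from $p$ to $q$ stays near the diagonal, so any path from $u$ to $v$ that touches the diagonal must meet it. Exchanging the two paths at their meeting point bounds the boundary-touching free energy by
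\[
R(u,v)=F(p;v)+F(u;q)-F(p;q),
\]
up to an additive constant. The opposite exchange gives a matching lower bound. In $R$ the two endpoints are decoupled. With suitable boundary weights at $p$ and $q$, each of its first two terms is a stationary free energy, which follows a random walk transported along characteristics.

Several of our tools come from earlier work. Path switching is the Karlin--McGregor argument. Confining polymers by a barrier and Holley's inequality is an idea of \cite[Section 3]{Zha26}. The product stationary measure in half-space appears in \cite{BFO20,BKLD20,BC23}. Lemma~\ref{lem:mgf} and its use follow the full-space method of Rains \cite{Rai00} and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS20}; see \cite{LS23} for polymers. Transport of Gaussian fluctuations along characteristics goes back to \cite{FF94}. Theorem~\ref{thm:touch} combines shift invariance \cite{He26,Lou26}, the identity of Barraquand and Wang \cite{BW23}, and a slow decorrelation argument in the spirit of \cite{CFP12}.

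\section{Models and Main Results}

\subsection{Notations}

The \emph{level} and \emph{height} of $w=(i,j)\in\Z^2$ are $\lv(w)=i+j$ and $\hgt(w)=i-j$. Let $\HH=\{\hgt\ge0\}$ and $\D=\{\hgt=0\}$. We write $u\prec v$ for the coordinatewise order. Paths are up-right, and we view a path as its height as a function of the level. Put $\R^4_+=\{(x,s;y,t):s<t\}$. Positive constants $c,C$ do not depend on $n$ and may change between lines. ``With high probability'' means with probability tending to one as $n\to\infty$.

\subsection{The two models}

We treat the models together, using the following dictionary. For LPP, $\alpha=1/2$; for the polymer, $\alpha>0$ is fixed.
\[
\begin{array}{l|ccc}
 & x\oplus y & X_a\ \ (a>0) & \Lambda(a)\\ \hline
\text{exponential LPP} & \max\{x,y\} & \mathrm{Exp}(a) & -\log a\\
\text{log-gamma polymer} & \log(e^x+e^y) & -\log\mathrm{Gamma}(a) & \log\Gamma(a)
\end{array}
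\]
In both cases $\E e^{\lambda X_a}=e^{\Lambda(a-\lambda)-\Lambda(a)}$ for $\lambda<a$, and tilting the law of $X_a$ by $e^{\lambda x}$ gives the law of $X_{a-\lambda}$. The variable $X_a$ is stochastically decreasing in $a$. It has mean $m(a)=-\Lambda'(a)$ and variance $\varrho(a)=\Lambda''(a)$. The function $m''=-\varrho'$ is positive and decreasing.

\begin{definition}
The full-space environment consists of i.i.d.\ weights $(\omega_w)_{w\in\Z^2}$ with law $X_{2\alpha}$. The half-space environment with boundary strength $\theta<\alpha$ has the same weights on $\HH\setminus\D$, and new independent weights with law $X_{\alpha-\theta}$ on $\D$. The free energy of a family $\cP$ of paths is
\[
F(\cP)=\bigoplus_{\pi\in\cP}\ \sum_{w\in\pi}\omega_w .
\]
We write $\Ff(u;v)$ and $\Fh(u;v)$ for the free energies of all paths from $u$ to $v$ in the two environments. The half-space paths that meet $\D$ have free energy $\Fb(u;v)$, and those that avoid $\D$ have free energy $\Fi(u;v)$. Thus $\Fh=\Fi\oplus\Fb$.
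\end{definition}

We count the weights of both endpoints. The weights have exponential tails, so this convention affects no limit or tail bound quoted below.

Fix $f(n)\to\infty$, and set $d=\lfloor f(n)n^{2/3}\rfloor$ and $\theta=\theta_n=g(n)n^{-1/3}<\alpha$. We often suppress $n$. Let
\[
m_0=m(\alpha),\qquad \sigma=m''(\alpha)^{1/3},\qquad \chi=2\sigma^2/\varrho(\alpha),\qquad
(x,s)_n=\bigl(d+\lfloor ns\rfloor+\lfloor\chi n^{2/3}x\rfloor,\ \lfloor ns\rfloor\bigr).
\]
A point $(x,s;y,t)\in\R^4_+$ \emph{indexes} the pair $u=(x,s)_n$, $v=(y,t)_n$. Define
\[
\cL_n^{\bullet}(x,s;y,t)=\frac{F^\bullet(u;v)-m_0(\lv(v)-\lv(u))}{\sigma n^{1/3}},\qquad \bullet\in\{\mathrm{full},\mathrm{half},\mathrm b\}.
\]
These are the scalings of \cite{Zha26}, except that for the polymer our $n$ is the $2n$ used there. By \cite{DV21,Zha25},
\begin{equation}\label{eq:DL}
\Lf\Rightarrow\cL\quad\text{uniformly on compact subsets of }\R^4_+.
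\end{equation}

For $z=(a,b)$ with $a,b>0$, and $|\eta|<\alpha$, put
\[
\mu_z(\eta)=a\,m(\alpha+\eta)+b\,m(\alpha-\eta),\qquad\text{so that}\qquad
\mu_z'(\eta)=b\,\varrho(\alpha-\eta)-a\,\varrho(\alpha+\eta).
\]
The full-space shape function is $\mu_z^*=\min_\eta\mu_z(\eta)$. Since $\mu_z''\ge c(a+b)$,
\begin{equation}\label{eq:convex}
\mu_z^*\ge\mu_z(\eta)-C\mu_z'(\eta)^2/(a+b).
\end{equation}

\subsection{Main results}

For $\theta>0$, let $m_\pm=m(\alpha\pm\theta)$ and $\varrho_\pm=\varrho(\alpha\pm\theta)$, and define
\[
\gamma=m_++m_--2m_0,\qquad \nu=\sqrt{n(\varrho_--\varrho_+)},\qquad
T_n=\frac dn\cdot\frac{m_--m_+}{\gamma}.
\]
Set $T_n=\infty$ if $\theta\le0$. With $\Psi$ the digamma function,
\[
T_n=\frac{d}{2n\theta}\sim\frac{f}{2g}\quad\text{(LPP)},\qquad
T_n=\frac dn\cdot\frac{\Psi(\alpha+\theta)-\Psi(\alpha-\theta)}{2\Psi(\alpha)-\Psi(\alpha+\theta)-\Psi(\alpha-\theta)}\quad\text{(polymer)}.
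\]
All the results below hold for both models.

\begin{theorem}\label{thm:threshold}
Suppose that $T_n\to T_c\in[0,\infty]$, and let $\cK\subset\R^4_+$ be compact.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $t-s<T_c$ on $\cK$, then with high probability $|\Fh(u;v)-\Ff(u;v)|\le\log4$ for all pairs indexed by $\cK$. In particular, $\Lh\Rightarrow\cL$ uniformly on $\cK$.
\item If $t-s>T_c$ on $\cK$, then $\inf_\cK\Lh\to+\infty$ in probability.
\end{enumerate}
\end{theorem}

We have $T_c=\infty$ exactly when $\max\{g,0\}=o(f)$, which is the case covered by \cite[Theorems 2.5 and 2.6]{Zha26}. For the fluctuations we assume
\begin{equation}\label{eq:A}
\theta_n\to\theta_\infty\in[0,\alpha),\qquad T_n\to T_c<\infty .
\end{equation}
Then $m_--m_+\asymp\varrho_--\varrho_+\asymp\theta$ and $\gamma\asymp\theta^2$, so that
\begin{equation}\label{eq:scales}
T_n\asymp f/g,\qquad g\to\infty,\qquad \nu\asymp g^{1/2}n^{1/3},\qquad n\gamma\asymp g^2n^{1/3}.
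\end{equation}
The limits
\[
\tau_\pm=\lim_{n\to\infty}\frac{d\varrho_\pm}{\nu^2}
=\lim_{n\to\infty}\frac{T_n\,\gamma\,\varrho_\pm}{(m_--m_+)(\varrho_--\varrho_+)}
\]
exist, and both equal $T_c/4$ if $\theta_\infty=0$. We check in Section~\ref{sec:reduction} that $\tau_++\tau_-<T_c$ whenever $T_c>0$. The deterministic advantage of the boundary is measured by
\begin{equation}\label{eq:Delta}
\begin{split}
\Delta_n(x,s;y,t)&=\frac{\gamma(\lv(v)-\lv(u))-(m_--m_+)(\hgt(u)+\hgt(v))}{2\nu}\\
&=\frac{n\gamma}{\nu}\bigl(t-s-T_n+O(1/g)\bigr),
\end{split}
\end{equation}
where the error is uniform on compact sets. Let $B$ be a two-sided standard Brownian motion independent of $\cL$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:A}, and let $\cK\subset\R^4_+$ be compact. On an extension of the probability space there are continuous processes $B_n$ such that $(\Lf,B_n)\Rightarrow(\cL,B)$, uniformly on $\cK$ and on a compact interval containing the arguments below, and such that
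\[
\cX_n(x,s;y,t)=\Delta_n(x,s;y,t)+B_n(t-\tau_+)-B_n(s+\tau_-)
\]
has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sup_\cK\bigl|\sigma n^{1/3}\nu^{-1}\Lh-\max\{\cX_n,0\}\bigr|\to0$ in probability.
\item For each $\delta>0$, with high probability $|\Fh-\Ff|\le\log4$ for all pairs indexed by $\cK\cap\{\cX_n\le-\delta\}$.
\item If $t-s>\tau_++\tau_-$ on $\cK$, then $\sup_\cK\bigl|\sigma n^{1/3}\nu^{-1}\cL^{\mathrm b}_n-\cX_n\bigr|\to0$ in probability.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:phases}
Assume \eqref{eq:A}, and put $\cB(s,t)=B(t-\tau_+)-B(s+\tau_-)$. The following limits hold jointly with $\Lh\Rightarrow\cL$ on $\{t-s<T_c\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Locally uniformly on $\{t-s>T_c\}$, we have $\sigma n^{1/3}\nu^{-1}\Lh-\Delta_n\Rightarrow\cB(s,t)$.
\item Let $T_c>0$ and $t_n(s,\xi)=s+T_n+\xi\nu/(n\gamma)$. Locally uniformly in $(s,\xi)\in\R^2$,
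\[
\sigma n^{1/3}\nu^{-1}\Lh\bigl(0,s;0,t_n(s,\xi)\bigr)\Rightarrow\max\{\xi+\cB(s,s+T_c),0\}.
\]
\item Let $T_c>0$ and fix $s,\xi$. Then $\Lh(0,s;0,t_n(s,\xi))$ converges in distribution in $(-\infty,\infty]$. The limit is $\cL(0,s;0,s+T_c)$ on the event $\{\xi+\cB(s,s+T_c)<0\}$, and $+\infty$ on its complement.
\end{enumerate}
\end{corollary}

The critical window therefore has width $g^{-3/2}$ in time. For LPP, the one-point marginals in (i) and (ii) are those of \cite[Theorem 2.8]{Zha26}.

Our last result describes the boundary-touching part in all its regimes. For $\varpi\in\R$, let $\mathrm{BBP}_\varpi$ be the rank-one Baik--Ben Arous--P\'ech\'e law \cite{BBP05}. Its distribution function is $r\mapsto\det(I-K_\varpi)_{L^2(r,\infty)}$, where
\[
K_\varpi(x,y)=\frac1{(2\pi\mathrm i)^2}\int_{\infty e^{-\pi\mathrm i/3}}^{\infty e^{\pi\mathrm i/3}}d\zeta\int_{\infty e^{-2\pi\mathrm i/3}}^{\infty e^{2\pi\mathrm i/3}}d\zeta'\,
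\frac{e^{\zeta^3/3-x\zeta}}{e^{\zeta'^3/3-y\zeta'}}\,\frac{\varpi-\zeta'}{\varpi-\zeta}\,\frac1{\zeta-\zeta'}
\]
and the $\zeta$-contour passes between the $\zeta'$-contour and $\varpi$. As $\varpi\to\infty$, this law tends to the GUE Tracy--Widom law, which we denote by $\mathrm{BBP}_\infty$.

\begin{theorem}\label{thm:touch}
Fix $T>\limsup d/n$, and let $\theta_n$ stay in a compact subset of $(-\infty,\alpha)$. Put $N=\lfloor Tn\rfloor$ and $z=(N+d,N-d)$. Let $\theta_*$ minimize $\mu_z$, and set
\[
s_n=\bigl(\tfrac12\mu_z''(\theta_*)\bigr)^{1/3},\qquad \varpi_n=s_n(\theta_*-\theta_n),\qquad Y_n=\Fb\bigl((d,0);(N+d,N)\bigr).
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\varpi_n\to\varpi\in(-\infty,\infty]$, then $(Y_n-\mu_z^*)/s_n\Rightarrow\mathrm{BBP}_\varpi$.
\item If $\varpi_n\to-\infty$, then $(Y_n-\mu_z(\theta_n))/\sqrt{\mu_z'(\theta_n)}\Rightarrow\mathcal N(0,1)$.
\end{enumerate}
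The same limits hold for $\Fh(0;z)$.
\end{theorem}

For LPP, $\theta_*=d/\bigl(2(N+\sqrt{N^2-d^2})\bigr)$, which is the dotted line in \cite[Figure 1(b)]{Zha26}. The crossover occurs in a window of width of order one in $g$. For LPP with fixed $\theta$ and $d$ proportional to $n$, the GUE, critical and Gaussian limits follow from \cite{BBCS18,He26}; see also \cite{FG26} for recent work on such endpoints. For LPP with $g/f$ converging to a point above the line, (ii) is proved in \cite[Section 9]{Zha26}.

\section{Couplings and Reduction to a Rank-One Kernel}

\subsection{Full-space estimates}

Let $\cP$ be a finite nonempty family of paths. Its \emph{polymer measure} gives each path a probability proportional to the exponential of its weight. For LPP, it is instead the point mass at the almost surely unique maximizer. In both cases, a subfamily of probability at least $1/2$ has free energy at least $F(\cP)-\log2$, and a subfamily of free energy at most $F(\cP)-\log 2$ has probability at most $1/2$. Given two vertices of a point-to-point polymer, the portion between them is again a polymer.

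We use three known estimates for the full-space models.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} For $z=(a,b)$ with $a/b$ in a compact subset of $(0,\infty)$, and $x\ge0$,
\[
\PP\bigl(\Ff(0;z)\le\mu_z^*-x(a+b)^{1/3}\bigr)\le Ce^{-cx}.
\]
See \cite{Joh00} with \cite[Theorem 2]{LR10}, and \cite[Proposition 3.8]{BSS24}.
\item\label{E2} For large $k$ and $x\ge0$, with the minimum over $-2k\le\lv(w)\le-3k/2$ and $|\hgt(w)|\le k^{2/3}$,
\[
\PP\Bigl(\min_w\{\Ff(w;0)+m_0\lv(w)\}\le-xk^{1/3}\Bigr)\le Ce^{-cx}.
\]
See \cite[Theorem 4.2(i)]{BGZ21} and \cite[Theorem 3.18]{BSS24}.
\item\label{E3} If $h_k/k^{2/3}\to\infty$, the polymer probability that the path from $0$ to $(k,k)$ reaches $\{|\hgt|\ge h_k\}$ tends to $0$ in probability. This follows from \ref{E1} together with \cite[Proposition 4.7]{BGZ21} or \cite[Corollary 3.14]{BSS24}.
\end{enumerate}

\subsection{Planarity and barriers}

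\begin{lemma}\label{lem:planar}
Let $\cP$ and $\cP'$ be nonempty finite families of paths in the same environment.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that all these paths span the same levels, and that $\pi\wedge\pi'\in\cP$ and $\pi\vee\pi'\in\cP'$ for all $\pi\in\cP$, $\pi'\in\cP'$. Then the polymer on $\cP$ is stochastically lower than the polymer on $\cP'$.
\item Suppose that every $\pi\in\cP$ meets every $\pi'\in\cP'$, and that exchanging their portions after the first common vertex always gives a pair in $\cP_1\times\cP_2$. Then $F(\cP)+F(\cP')\le F(\cP_1)+F(\cP_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(\pi,\pi')$ and $(\pi\wedge\pi',\pi\vee\pi')$ have the same total weight. So (a) follows from Holley's inequality, in the form given by the four functions theorem \cite{AD78}, or from uniqueness of maximizers for LPP. The exchange in (b) is injective and preserves total weight.
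\end{proof}

\begin{lemma}\label{lem:barrier}
Fix an integer $L\ge1$, and let $h=h_n$ be integers with $h/n^{2/3}\to\infty$. With high probability, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $u\prec v$ with levels in $[-4Ln,4Ln]$ and heights at least $3h$, the full-space polymer from $u$ to $v$ stays at heights above $h$ with probability at least $0.98$. Hence
\[
\Ff(u;v)-\log2\le\Fi(u;v)\le\Ff(u;v).
\]
\item For all $u\prec v$ in $\HH$ with levels $-4Ln$ and $4Ln$ and heights at most $2h$, the half-space polymer from $u$ to $v$ stays at heights below $3h$ with probability at least $0.98$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be the full-space polymer between the points of height $2h$ at levels $\pm4Ln$. By \ref{E3}, we may assume that $\beta$ stays at heights in $(h,3h)$ with probability at least $0.99$.

For (a), condition on the vertices of $\beta$ at the levels of $u$ and $v$. If both have height below $3h$, Lemma~\ref{lem:planar}(a) shows that the portion of $\beta$ between them is lower than the polymer from $u$ to $v$. The latter therefore reaches height $h$ with probability at most $0.01/0.99$.

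For (b), apply Lemma~\ref{lem:planar}(a) in the half-space environment. Take $\cP$ to be the half-space paths from $u$ to $v$, and $\cP'$ the paths that join the endpoints of $\beta$ and stay at positive height. The polymer on $\cP'$ is $\beta$ conditioned to avoid $\D$, and it reaches height $3h$ with probability at most $0.01/0.99$.
\end{proof}

\subsection{The rank-one kernel}\label{sec:setup}

Assume \eqref{eq:A} and fix a compact $\cK\subset\R^4_+$. Put $h=\lfloor f^{1/2}n^{2/3}\rfloor$. By \eqref{eq:scales},
\[
n^{2/3}\ll h\ll d\le C\nu^2\le Cn.
\]
Let $\cW_b=\{w:|\lv(w)|\le bn,\ |\hgt(w)-d|\le bn^{2/3}\}$, and choose $b$ so that $\cW_b$ contains all endpoints indexed by $\cK$. For $w=(i,j)$, define
\[
\phi(w)=\frac{j\varrho_--i\varrho_+}{\nu^2}=\frac jn-\frac{\hgt(w)\varrho_+}{\nu^2},\qquad
\psi(w)=\frac{i\varrho_--j\varrho_+}{\nu^2}=\frac jn+\frac{\hgt(w)\varrho_-}{\nu^2}.
\]
The function $\phi$ is constant in the characteristic direction $(\varrho_-,\varrho_+)$, and $\mu'_{v-w}(\theta)=\nu^2(\phi(v)-\phi(w))$. Uniformly over pairs indexed by $\cK$,
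\begin{equation}\label{eq:phipsi}
\phi(v)=t-\tau_++o(1),\qquad\psi(u)=s+\tau_-+o(1).
\end{equation}
Choose an integer $L$ such that $\cW_{2b}\subset[-Ln,Ln]^2$ and $|\phi|,|\psi|\le L-1$ on $\cW_{2b}$ for all large $n$.

Let $A=3Ln$, $p=(-A,-A)$ and $q=(A,A)$. On the triangle $\HH\cap[-A,A]^2$, we modify the half-space environment along the bottom row and the rightmost column. The points $p$ and $q$ get weight $0$, the corner $(A,-A)$ gets a weight with law $X_{2\theta}$, and the other points of these two sides get weights with law $X_{\alpha+\theta}$. The new weights are independent of everything else.

Write $F(u;v)$ for the half-space free energy in this environment. It equals $\Fh(u;v)$ when $u,v\in(-A,A)^2$. The law of the environment is invariant under the \emph{reflection} $(i,j)\mapsto(-j,-i)$, which exchanges $p$ with $q$ and $\phi$ with $-\psi$. Define
\[
G(v)=F(p;v),\qquad \widehat G(u)=F(u;q),\qquad R(u,v)=G(v)+\widehat G(u)-F(p;q).
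\]

\begin{proposition}\label{prop:brownian}
There are continuous processes $B_n$ such that $(\Lf,B_n)\Rightarrow(\cL,B)$ uniformly on $\cK$ and $[-L,L]$, and, uniformly over pairs indexed by $\cK$,
\[
R(u,v)=m_0(\lv(v)-\lv(u))+\nu\,\cX_n(x,s;y,t)+o_\PP(\nu).
\]
\end{proposition}

\begin{proposition}\label{prop:rankone}
With high probability, $\Fb(u;v)\le R(u,v)+\log2$ for all pairs indexed by $\cK$. If $\cK'\subset\cK\cap\{t-s>\tau_++\tau_-\}$ is compact, then with high probability $\Fb(u;v)\ge R(u,v)-\log4$ for all pairs indexed by $\cK'$.
\end{proposition}

These propositions are proved in Sections~\ref{sec:brownian} and~\ref{sec:rankone}.

\subsection{Reduction of the main results}\label{sec:reduction}

We first compare $\tau_++\tau_-$ with $T_c$. If $T_c=0$, then $\tau_\pm=0$ by \eqref{eq:scales}. Suppose that $T_c>0$. Since $m_--m_+-\gamma=2(m_0-m_+)>0$, the vector $z=(nT_n+d,nT_n-d)$ has positive coordinates. The definition of $T_n$ says that $\mu_z(\theta)=\mu_z(0)$. Strong convexity then gives
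\[
\nu^2T_n-d(\varrho_++\varrho_-)=\mu_z'(\theta)\ge c\,nT_n\theta .
\]
Dividing by $\nu^2\asymp n\theta$ shows that $\tau_++\tau_-<T_c$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (iii) is immediate from the two propositions. By Lemma~\ref{lem:barrier}(a) and Proposition~\ref{prop:rankone}, with high probability
\begin{equation}\label{eq:sandwich}
\Ff-\log2\le\Fh\le\max\{\Ff,R\}+\log4
\end{equation}
for all pairs indexed by $\cK$. By \eqref{eq:DL}, $\Ff-m_0(\lv(v)-\lv(u))=O_\PP(n^{1/3})=o_\PP(\nu)$ uniformly. So with high probability $R\le\Ff$ wherever $\cX_n\le-\delta$, and (ii) follows.

If $T_c=0$, then (i) follows from \eqref{eq:sandwich}, (iii) and $\Fh\ge\Fb$. If $T_c>0$, choose $T'\in(\tau_++\tau_-,T_c)$. The same argument proves (i) on $\cK\cap\{t-s\ge T'\}$. On the rest of $\cK$, we have $\cX_n\to-\infty$ uniformly in probability by \eqref{eq:Delta}, so (i) follows from (ii).
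\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phases}]
By \eqref{eq:scales} and \eqref{eq:Delta}, $\Delta_n$ tends to $-\infty$ on $\{t-s<T_c\}$ and to $+\infty$ on $\{t-s>T_c\}$, locally uniformly. Also $t_n(s,\xi)\to s+T_c$ and $\Delta_n(0,s;0,t_n(s,\xi))=\xi+O(1/\nu)$. Now apply Theorem~\ref{thm:main}. For (iii), note that $\nu/n^{1/3}\to\infty$ and that $\cB(s,s+T_c)$ is Gaussian with variance $T_c-\tau_+-\tau_->0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Under \eqref{eq:A}, the theorem follows from Theorem~\ref{thm:main} and the divergence of $\Delta_n$. In general we may pass to subsequences, so assume that $d/n\to d_\infty\in[0,\infty]$. Write $T_n=(d/n)\kappa(\theta_n)$. The function $\kappa$ is continuous and greater than $1$ on $(0,\alpha)$, and it tends to $\infty$ at $0$ and to $1$ at $\alpha$. In particular $d_\infty\le T_c$.

For (i), let $T=\max_\cK(t-s)$. If $d_\infty>T$, no path between the endpoints can reach $\D$ for large $n$, and $\Fh=\Ff$. Otherwise choose $T'\in(T,T_c)$. By continuity there is $\theta_n'\in(\max\{\theta_n,0\},\alpha)$ with $(d/n)\kappa(\theta_n')=T'$. Since $T'>d_\infty$, the sequence $\theta_n'$ stays away from $\alpha$, so it satisfies \eqref{eq:A} along a further subsequence. Couple the diagonal weights monotonically. The result for $\theta_n'$ gives $\Fh\le\Ff+\log4$, and Lemma~\ref{lem:barrier}(a) gives the lower bound.

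For (ii), choose $T'\in(T_c,\min_\cK(t-s))$ and $\theta_n'\in(0,\theta_n)$ with $(d/n)\kappa(\theta_n')=T'$. Again \eqref{eq:A} holds for $\theta_n'$ along a subsequence, and monotonicity finishes the proof.
\end{proof}

\section{Estimates for the Stationary Model}

\subsection{Stationarity and exponential moments}

Let $|\zeta|<\alpha$. Suppose that, beyond an initial down-right path starting on $\D$, a function $G$ satisfies
\[
G(i,j)=\omega_{i,j}+\bigl(G(i-1,j)\oplus G(i,j-1)\bigr)\quad(i>j),\qquad G(j,j)=\omega_{j,j}+G(j,j-1).
\]
Let the weights be independent, with law $X_{\alpha-\zeta}$ on $\D$ and law $X_{a_i+\alpha}$ elsewhere in column $i$, where $a_i+\zeta>0$. Call a down-right path starting on $\D$ \emph{stationary} if the increments of $G$ along its edges are independent of each other and of the weights beyond it, and
\[
G(i,j)-G(i-1,j)\eqd X_{a_i+\zeta},\qquad G(i,j)-G(i,j-1)\eqd X_{\alpha-\zeta}
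\]
on its horizontal and vertical edges respectively. The following Burke property is known \cite{BFO20,BKLD20,BC23}.

\begin{lemma}\label{lem:burke}
If the initial path is stationary, then so is every later one.
\end{lemma}

\begin{proof}
Later paths are reached by two kinds of moves. The first replaces an initial edge from $(j,j)$ to $(j+1,j)$ by the edge from $(j+1,j+1)$ to $(j+1,j)$. The new increment is the fresh weight $\omega_{j+1,j+1}$. The second flips a corner, replacing increments $(I,J)$ by
\[
\bigl(\omega+(0\oplus(I-J)),\ \omega+(0\oplus(J-I))\bigr).
\]
If $I,J,\omega$ are independent with laws $X_a,X_{a'},X_{a+a'}$, this pair has the law of $(I,J)$ \cite[Lemma 4.1]{BCS06}, \cite[Lemma 3.2]{Sep12}.
\end{proof}

The lemma applies to $G=F(p;\cdot)$ on the rows $j<A$, starting from the bottom row, with $\zeta=\theta$, $a_i=\alpha$ for $i<A$, and $a_A=\theta$.

\begin{lemma}\label{lem:mgf}
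Let $w\prec v$ in $\HH$ and $\eta,\zeta\in(-\alpha,\alpha)$. Place independent weights on $\{y\in\HH:w\prec y\}$: weight $0$ at $w$, law $X_{\alpha+\eta}$ on the rest of the row of $w$, law $X_{\alpha-\zeta}$ on the rest of the column of $w$ and of $\D$, and law $X_{2\alpha}$ elsewhere. The resulting free energy $F^{\eta,\zeta}$ from $w$ to $v$ satisfies
\[
\log\E e^{(\eta-\zeta)F^{\eta,\zeta}}=\int_\zeta^\eta\mu_{v-w}(r)\,dr.
\]
\end{lemma}

\begin{proof}
Let $v-w=(a,b)$ and $\lambda=\eta-\zeta$. Write $F^{\eta,\zeta}=\Sigma+\Sigma'$, where $\Sigma$ is the sum of the first $a$ weights after $w$ on its row, and $\Sigma'$ is the sum of the $b$ vertical increments of the free energy below $v$. The factor $e^{\lambda\Sigma}$ tilts these row weights to the law $X_{\alpha+\zeta}$ and contributes $e^{a(\Lambda(\alpha+\zeta)-\Lambda(\alpha+\eta))}$. After the tilt, Lemma~\ref{lem:burke} shows that $\Sigma'$ is a sum of $b$ independent copies of $X_{\alpha-\zeta}$. It contributes $e^{b(\Lambda(\alpha-\eta)-\Lambda(\alpha-\zeta))}$.
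\end{proof}

Return to the setting of Section~\ref{sec:setup}. Let $w,v\in\HH\cap[-2Ln,2Ln]^2$, where $z=v-w$ has positive coordinates. A path from $p$ to $v$ enters the open quadrant $w+\Z_{>0}^2$ either from the column of $w$ or from the row of $w$. Let $G(w)+U(w,v)$ be the free energy of the paths that enter from the column. Let $G(w)+V(w,v)$ be the free energy of the paths that enter from the row and do not visit $\D$ afterwards.

\begin{lemma}\label{lem:UV}
Uniformly in such $w$ and $v$,
\[
\E e^{(U(w,v)-\mu_z(\theta))/n^{1/3}}\le Ce^{\mu_z'(\theta)/(2n^{2/3})},\qquad
\E e^{(V(w,v)-\mu_z(\theta))/n^{1/3}}\le Ce^{-\mu_z'(\theta)/(2n^{2/3})}.
\]
\end{lemma}

\begin{proof}
Use the increments of $G$ on the row and column of $w$ as boundary weights. By Lemma~\ref{lem:burke}, this realizes $G(v)-G(w)$ as $F^{\theta,\theta}$. Let $\lambda=n^{-1/3}$. The variable $U$ does not depend on the row weights, so resampling them gives a coupling with $U\le F^{\theta+\lambda,\theta}$. The variable $V$ depends on neither the column weights nor the diagonal weights, so similarly $V\le F^{\theta,\theta-\lambda}$. Apply Lemma~\ref{lem:mgf} and expand $\mu_z$ around $\theta$, using $\mu_z''\le Cn$.
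\end{proof}

\subsection{Confinement near the diagonal}

Write $o_r=(\lfloor nr\rfloor,\lfloor nr\rfloor)$.

\begin{lemma}\label{lem:spine}
For each fixed $r\in[-L,L]$, we have $G(o_r)+\widehat G(o_r)=F(p;q)+o_\PP(\nu)$. Moreover, with high probability the polymer from $p$ to $q$ has the following property:
\begin{equation}\label{eq:spine}
\text{with probability at least $0.95$, its height is below $3h$ at all levels in $[-4Ln,4Ln]$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix a row $j$ with $|j|\le2Ln+h$. Decomposing by the column in which the path moves to row $j+1$ gives
\[
F(p;q)=\bigoplus_{i=j+1}^AS_i,\qquad S_i=G(i,j)+\widehat G(i,j+1).
\]
The two terms of $S_i$ depend on disjoint sets of rows. By Lemma~\ref{lem:burke} and its reflection, $S$ has independent steps. Each step is the difference of independent variables $X_{\alpha+\theta}$ and $X_{\alpha-\theta}$, except that in the last step $X_{\alpha+\theta}$ is replaced by $X_{2\theta}=O_\PP(1/\theta)$. For every other step,
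\[
\E e^{\theta(S_{i+1}-S_i)}=e^{2\Lambda(\alpha)-\Lambda(\alpha+\theta)-\Lambda(\alpha-\theta)}\le e^{-c\theta^2}.
\]
The maximal inequality for nonnegative supermartingales yields
\begin{equation}\label{eq:walk}
\max_i\{S_i-S_{j+1}+c\theta(i-j-1)\}=O_\PP(1/\theta).
\end{equation}
Hence $0\le F(p;q)-S_{j+1}\le O_\PP(1/\theta)+\log(2A)=o_\PP(\nu)$. For $j+1=\lfloor nr\rfloor$, we have $S_{j+1}=G(o_r)+\widehat G(o_r)-\omega_{o_r}$. This proves the first claim.

Next, $\theta h\gg n^{1/3}\gg1/\theta+\log n$. So \eqref{eq:walk} shows that the polymer moves to row $j+1$ in a column $i\le j+h$, with polymer probability tending to one. Take $j=\pm2Ln-h$. Such a path has already reached row $j+1$ at level $\pm4Ln$, so its height at that level is at most $2h$. Now apply Lemma~\ref{lem:barrier}(b) between these two levels.
\end{proof}

Let $\cE$ be the event that \eqref{eq:spine} and the conclusions of Lemma~\ref{lem:barrier} hold, and that all weights of the triangle lying in $(-A,A)^2$ have absolute value at most $\log^2n$. Then $\PP(\cE)\to1$.

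\begin{lemma}\label{lem:good}
The following hold on $\cE$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $y\in\D$ and $|\lv(y)|\le4Ln$, then with probability at least $0.95$ the polymer from $p$ to $y$ has height below $3h$ at all levels in $[-4Ln,\lv(y)]$.
\item If $w,v$ are as in Lemma~\ref{lem:UV} and $\hgt(w)\ge3h$, then
\[
G(v)-G(w)\le\max\{U(w,v),V(w,v)\}+\log4.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), condition the polymer from $p$ to $q$ on its vertex at level $\lv(y)$, and use Lemma~\ref{lem:planar}(a) and \eqref{eq:spine}. For (b), a path counted in neither $U$ nor $V$ has height at least $3h$ at level $\lv(w)$ and visits $\D$ later. Condition on its last visit to $\D$ and apply (a). This shows that such paths have polymer probability at most $0.05$.
\end{proof}

\section{Proof of Proposition~\ref{prop:brownian}}\label{sec:brownian}

Put $\overline G(i,j)=G(i,j)-im_+-jm_-$ and $\varepsilon=g^{1/4}n^{1/3}$. Then $\log^2n\ll\varepsilon\ll\nu$.

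On the column $i=2Ln$, the function $\overline G$ is a centered random walk with step variance $\varrho_-$, while $\phi$ increases by $\varrho_-/\nu^2$ at each step. Define a random constant $\Theta$ and a piecewise linear function $B_n$ with $B_n(0)=0$ by
\[
\overline G(w)=\Theta+\nu B_n(\phi(w))\qquad\text{for }w=(2Ln,j),\ |j|\le2Ln.
\]
The domain of $B_n$ contains $[-2L,2L]$. By Donsker's theorem for triangular arrays, $B_n\Rightarrow B$ on this interval.

\subsection{Transport along a characteristic}

Let $w=(i,j)\in[-\frac32Ln,\frac32Ln]^2$ have height at least $3h$, and put
\[
w^*=\bigl(2Ln,\ j+\lfloor(2Ln-i)\varrho_+/\varrho_-\rfloor\bigr),\qquad z=w^*-w.
\]
Both coordinates of $z$ are of order $n$. Also $\hgt(w^*)\ge\hgt(w)$ and $|\mu_z'(\theta)|\le C$. We claim that
\begin{equation}\label{eq:transport}
\PP\bigl(\cE\cap\{|\overline G(w^*)-\overline G(w)|>\varepsilon\}\bigr)\le Ce^{-cg^{1/4}}.
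\end{equation}
The difference in question is $G(w^*)-G(w)-\mu_z(\theta)$. Its upper tail is bounded by Lemma~\ref{lem:good}(b), Lemma~\ref{lem:UV} and Markov's inequality. For the lower tail, concatenation and Lemma~\ref{lem:barrier}(a) give, on $\cE$,
\[
G(w^*)-G(w)\ge\Ff(w;w^*)-\log^2n-\log2 .
\]
Since $\mu_z^*\ge\mu_z(\theta)-C$ by \eqref{eq:convex}, estimate \ref{E1} completes the proof of \eqref{eq:transport}.

We have $\phi(w^*)=\phi(w)+O(\nu^{-2})$. Apply \eqref{eq:transport} to $w=o_r+(3h,0)$, for a fixed $r\in[-L,L]$. By Lemma~\ref{lem:burke}, $\overline G(w)-\overline G(o_r)=O_\PP(h^{1/2})$. Since $h=o(\nu^2)$, we obtain
\begin{equation}\label{eq:diag}
\overline G(o_r)=\Theta+\nu B_n(r)+o_\PP(\nu).
\end{equation}

\subsection{Uniformity in the window}\label{sec:grid}

We use a grid whose size is polynomial in $g$ rather than in $n$. This is what allows $f$ and $g$ to diverge arbitrarily slowly. Let $k=\lceil n/g^2\rceil$, so that $k\to\infty$ and $k=o(n)$. Take a grid in $\cW_{2b}$ with spacings of order $k$ in level and $k^{2/3}$ in height. It has $O(g^4)$ points. We choose it so that each $w\in\cW_b$ has grid points $w^\flat\prec w\prec w^\sharp$, each differing from $w$ by between $3k/2$ and $2k$ in level and by at most $k^{2/3}$ in height.

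For $z=w^\sharp-w$ or $z=w-w^\flat$,
\[
\mu_z(\theta)-m_0\lv(z)=\tfrac12\gamma\lv(z)-\tfrac12(m_--m_+)\hgt(z)=O(\theta^2k+\theta k^{2/3})=O(n^{1/3}).
\]
Apply \ref{E2} and its reflection at each grid point with $x=g^{1/4}$, take a union bound, and use Lemma~\ref{lem:barrier}(a). With high probability, for all $w\in\cW_b$,
\begin{equation}\label{eq:local}
\Fi(w;w^\sharp)\ge\mu_{w^\sharp-w}(\theta)-C\varepsilon,\qquad
\Fi(w^\flat;w)\ge\mu_{w-w^\flat}(\theta)-C\varepsilon.
\end{equation}
On $\cE$, concatenation then gives
\[
\overline G(w^\flat)-C\varepsilon\le\overline G(w)\le\overline G(w^\sharp)+C\varepsilon.
\]
By \eqref{eq:transport} and another union bound, with high probability $|\overline G(y^*)-\overline G(y)|\le\varepsilon$ at every grid point $y$. Finally, $\phi(w^\flat)$ and $\phi(w^\sharp)$ differ from $\phi(w)$ by $O((\theta k+k^{2/3})/\nu^2)=o(1)$. Since the $B_n$ are tight in the space of continuous functions,
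\begin{equation}\label{eq:forward}
\overline G(w)=\Theta+\nu B_n(\phi(w))+o_\PP(\nu)\qquad\text{uniformly in }w\in\cW_b.
\end{equation}

\subsection{Matching the two directions}

By reflection, there are a random constant $\widehat\Theta$ and tight continuous processes $\widehat B_n$ with $\widehat B_n(0)=0$ such that
\begin{equation}\label{eq:backward}
\widehat G(i,j)+jm_++im_-=\widehat\Theta+\nu\widehat B_n(\psi(i,j))+o_\PP(\nu),
\end{equation}
uniformly on $\cW_b$ and also at each fixed $o_r$. Adding \eqref{eq:diag} to \eqref{eq:backward} at $o_r$, and using Lemma~\ref{lem:spine}, we get
\[
F(p;q)=\Theta+\widehat\Theta+\nu\bigl(B_n(r)+\widehat B_n(r)\bigr)+o_\PP(\nu).
\]
The choice $r=0$ gives $F(p;q)=\Theta+\widehat\Theta+o_\PP(\nu)$. Hence $B_n(r)+\widehat B_n(r)\to0$ in probability for each $r$. By tightness, this holds uniformly on $[-L,L]$. So, uniformly over $u=(i,j)$ and $v=(i',j')$ in $\cW_b$,
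\[
R(u,v)=(i'-j)m_++(j'-i)m_-+\nu\bigl(B_n(\phi(v))-B_n(\psi(u))\bigr)+o_\PP(\nu).
\]
The deterministic part equals $m_0(\lv(v)-\lv(u))+\nu\Delta_n$. With \eqref{eq:phipsi}, this is the required expansion.

\subsection{Independence}

By Lemma~\ref{lem:good}(a), on $\cE$ each $G(o_r)$ is within $\log2$ of the free energy of those paths whose height is below $3h$ from level $-4Ln$ onwards. By \eqref{eq:diag}, $B_n(r)$ is therefore within $o_\PP(1)$ of a function of the weights at points of level below $-4Ln$ or height below $3h$.

Now apply Lemma~\ref{lem:barrier}(a) with $3h$ in place of $h$. Uniformly on $\cK$, the field $\Lf$ is within $o_\PP(1)$ of a function of the weights at points of level at least $-4Ln$ and height above $3h$. These two collections of weights are independent. So every subsequential limit of the tight sequence $(\Lf,B_n)$ has independent components. \qed

\section{Proof of Proposition~\ref{prop:rankone}}\label{sec:rankone}

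\subsection{Upper bound}

Work on $\cE$, and let $(u,v)$ be indexed by $\cK$. Let $\cP$ consist of the paths from $u$ to $v$ that meet $\D$. Let $\cP'$ consist of the paths from $p$ to $q$ with height below $3h$ at level $\lv(u)$. By \eqref{eq:spine}, $F(\cP')\ge F(p;q)-\log2$.

A path in $\cP$ starts above every path in $\cP'$ and later reaches height $0$. Heights at a common level have the same parity, so the two paths meet. Lemma~\ref{lem:planar}(b) gives
\[
\Fb(u;v)+F(p;q)-\log2\le F(u;q)+F(p;v),
\]
which is the upper bound.

\subsection{Lower bound}

Fix $\delta>0$, and let $\mathcal O=\{o_r:r\in\delta\Z\cap[-L,L]\}$. We claim that the following holds with high probability.
\begin{quote}
For all $y\in\mathcal O$ and $v\in\cW_b$ with $\phi(v)\ge\phi(y)+\delta$, the polymer from $p$ to $v$ visits $\D$ at a level greater than $\lv(y)$ with probability at least $1/2$.
\end{quote}
Since $y\in\D$, the paths that make no such visit have free energy $G(y)+V(y,v)$. For the grid point $v^\sharp$ of Section~\ref{sec:grid} and large $n$,
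\[
\mu_{v^\sharp-y}'(\theta)=\nu^2\bigl(\phi(v^\sharp)-\phi(y)\bigr)\ge\delta\nu^2/2\ge c\,g\,n^{2/3}.
\]
By Lemma~\ref{lem:UV} and Markov's inequality, there is $c_1>0$ such that
\[
\PP\bigl(V(y,v^\sharp)>\mu_{v^\sharp-y}(\theta)-2c_1gn^{1/3}\bigr)\le Ce^{-cg}.
\]
There are $O(g^4)$ pairs $(y,v^\sharp)$, so with high probability none of these events occurs. Concatenation gives $V(y,v)+\Fi(v;v^\sharp)-\omega_v\le V(y,v^\sharp)$. Together with \eqref{eq:local}, this shows that with high probability
\[
V(y,v)\le\mu_{v-y}(\theta)-c_1gn^{1/3}
\]
for all the pairs $(y,v)$ in the claim. On the other hand, \eqref{eq:diag} and \eqref{eq:forward} give $G(v)-G(y)=\mu_{v-y}(\theta)+O_\PP(\nu)$ uniformly. Since $\nu=o(gn^{1/3})$, the claim follows.

Now choose $\delta$ so that $t-s\ge\tau_++\tau_-+4\delta$ on $\cK'$. By \eqref{eq:phipsi}, for large $n$ every pair $(u,v)$ indexed by $\cK'$ admits $y\in\mathcal O$ with
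\[
\psi(u)+\delta\le\psi(y)=\phi(y)\le\phi(v)-\delta.
\]
Let $\cP$ consist of the paths from $u$ to $q$ that visit $\D$ before level $\lv(y)$. Let $\cP'$ consist of the paths from $p$ to $v$ that visit $\D$ after level $\lv(y)$. By the claim and its reflection,
\[
F(\cP)\ge\widehat G(u)-\log2,\qquad F(\cP')\ge G(v)-\log2.
\]
Take $\pi\in\cP$ and $\pi'\in\cP'$, with such visits at levels $\ell_1<\ell_2$. Then $\pi\le\pi'$ at level $\ell_1$ and $\pi'\le\pi$ at level $\ell_2$. So their first common vertex exists and has level at most $\ell_2$. After the exchange, the path from $u$ to $v$ contains the visit of $\pi'$ to $\D$ at level $\ell_2$. Lemma~\ref{lem:planar}(b) therefore gives
\[
\widehat G(u)+G(v)-\log4\le\Fb(u;v)+F(p;q),
\]
which is the lower bound. \qed

\section{Phase Transition of the Boundary-Touching Part}

In this section we prove Theorem~\ref{thm:touch}. We use the original half-space environment and do not assume \eqref{eq:A}.

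\subsection{Two identities in law}

The first identity is shift invariance: for integers $0<d\le N$,
\begin{equation}\label{eq:shift}
\Fb\bigl((d,0);(N+d,N)\bigr)\eqd\Fh\bigl(0;(N+d,N-d)\bigr).
\end{equation}
It is due to He \cite[Corollary 1.1]{He26} for LPP and to Lou \cite[Section 3]{Lou26} for the polymer. Lou works in the symmetric environment; folding paths across the diagonal gives the form above.

For $z=(M,K)$ with $M>K\ge0$, define the point-to-half-line free energy
\[
\Fl(z)=\bigoplus_{k=0}^K\Fh\bigl(0;z+(k,-k)\bigr).
\]
Let $\Fs(z)$ be the full-space free energy from $0$ to $z$ when the weights in column $0$ have law $X_{\alpha-\theta}$. Barraquand and Wang \cite[Theorem 1.4]{BW23} proved that
\begin{equation}\label{eq:BW}
\Fl(z)\eqd\Fs(z)
\end{equation}
for the polymer. The LPP case follows by the zero-temperature limit, since $-\epsilon\log\mathrm{Gamma}(\epsilon a)\Rightarrow\mathrm{Exp}(a)$ as $\epsilon\to0$.

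\subsection{The model with one modified column}

Let $z=(M,K)$ with $M>K$ and $M\asymp K\asymp n$. Let $\eta\ge\theta$ lie in a compact subset of $(-\alpha,\alpha)$. Apply Lemma~\ref{lem:mgf} with parameters $(\eta+\lambda,\eta)$ and displacement $(M,K+1)$, at a point $w$ so high that the rectangle misses $\D$. The paths whose first step is vertical have a free energy that stochastically dominates $\Fs(z)$. So, for small $\lambda>0$,
\begin{equation}\label{eq:spmgf}
\log\E e^{\lambda(\Fs(z)-\mu_z(\eta))}\le C\lambda+\tfrac12\lambda^2\mu_z'(\eta)+C\lambda^3n.
\end{equation}

\begin{lemma}\label{lem:spiked}
For any such sequence $z$, define $\theta_*$, $s_n$ and $\varpi_n$ as in Theorem~\ref{thm:touch}. Then both conclusions of that theorem hold with $\Fs(z)$ in place of $Y_n$.
\end{lemma}

\begin{proof}
The case $\varpi\in\R$ is known. For the polymer it is \cite[Theorem 1.15]{BCD21}. For LPP, $\Fs(z)$ has the law of the largest eigenvalue of a complex Wishart matrix with one spike \cite{BBP05,DW09}, and the limit is given in \cite{BV13}.

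Suppose that $\varpi=\infty$. By monotonicity in $\theta$, the variable $\Fs(z)$ is stochastically smaller than its version with any fixed finite value of $\varpi$. It is also at least $\omega_0+\Ff((1,0);z)$, which has a GUE Tracy--Widom limit \cite{Joh00}, \cite[Theorem 1.2]{BCD21}. Letting the fixed value tend to infinity proves this case.

Suppose that $\varpi_n\to-\infty$. Then $\mu_z'(\theta)\asymp n(\theta-\theta_*)\gg n^{2/3}$. Put $J=\lfloor\mu_z'(\theta)/\varrho_-\rfloor$, so that $\mu'_{(M,K-J)}(\theta)=O(1)$, and let
\[
S=\sum_{j=0}^J\omega_{0,j}+\mu_{(M,K-J)}(\theta).
\]
This variable has mean $\mu_z(\theta)+O(1)$ and variance $\mu_z'(\theta)+O(1)$, and it satisfies the central limit theorem. Restrict to paths that leave column $0$ at row $J$. By \ref{E1} and \eqref{eq:convex}, the negative part of $\Fs(z)-S$ has mean at most $Cn^{1/3}$. Letting $\lambda\to0$ in \eqref{eq:spmgf} with $\eta=\theta$ gives $\E[\Fs(z)-S]\le C$. Hence
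\[
\E|\Fs(z)-S|\le Cn^{1/3}=o\bigl(\mu_z'(\theta)^{1/2}\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:touch}}

By \eqref{eq:shift}, it suffices to treat $\Fh(0;z)$ for $z=(N+d,N-d)$. Clearly $\Fh(0;z)\le\Fl(z)$. We prove a matching lower bound by running the point-to-half-line problem to a slightly earlier level.

Put $\eta=\max\{\theta,\theta_*\}$ and $\varsigma=n^{1/3}+\mu_z'(\eta)^{1/2}$. In each case of the theorem, the normalization is of order $\varsigma$. We have $\eta\ge\theta_*\asymp d/n$, and $\eta$ stays away from $\alpha$. Also $\varsigma\le C(\eta n)^{1/2}$. It follows that
\[
\frac{\varsigma}{\eta d}\le\frac{Cn}{d^{3/2}}\le Cf^{-3/2}.
\]
Set $\epsilon=f^{-1/4}$, $\ell=\epsilon d/\eta$ and $k_0=\lceil\varsigma/(\epsilon\eta)\rceil$. Then
\begin{equation}\label{eq:choices}
\ell\to\infty,\qquad \ell=o(n),\qquad k_0=o(\ell),\qquad k_0^2/\ell=o(\varsigma).
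\end{equation}
Let $z_1$ be a lattice point nearest to $z-\ell\bigl(\varrho(\alpha-\eta),\varrho(\alpha+\eta)\bigr)$, and let $z_2=z_1+(k_0,-k_0)$. The height of $z_1$ is $2d-O(\epsilon d)\ge d$.

We have $\mu_{z_1}'(\eta)=\mu_z'(\eta)+O(1)$, and $\mu_{z_1}''/\mu_z''\to1$ uniformly. So $z_1$ and $z$ fall under the same case of Lemma~\ref{lem:spiked}, with the same $\varpi$ and asymptotically equal normalizations. In case (i), moreover, $\mu_{z_1}^*-\mu_{z_1}(\eta)=\mu_z^*-\mu_z(\eta)+o(s_n)$. By \eqref{eq:BW}, the variables
\begin{equation}\label{eq:twobounds}
\Fl(z)\qquad\text{and}\qquad\Fl(z_1)+\mu_{z-z_1}(\eta)
\end{equation}
therefore both converge to the claimed limit, under the centering and scaling of the theorem. In particular, $\Fl(z_1)=\mu_{z_1}(\eta)+O_\PP(\varsigma)$.

Next we localize the endpoint on the half-line. Since $\mu_{z_2}'(\eta)\le\mu_{z_1}'(\eta)\le C\varsigma^2$, equations \eqref{eq:BW} and \eqref{eq:spmgf} with $\lambda=1/\varsigma$ give $\Fl(z_2)\le\mu_{z_2}(\eta)+O_\PP(\varsigma)$. Also
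\[
\mu_{z_1}(\eta)-\mu_{z_2}(\eta)=k_0\bigl(m(\alpha-\eta)-m(\alpha+\eta)\bigr)\ge c\varsigma/\epsilon\gg\varsigma.
\]
So $\Fl(z_2)\le\Fl(z_1)-\log 2$ with high probability. Let $y$ maximize $\Fh(0;\cdot)$ among the points $z_1+(k,-k)$ with $0\le k<k_0$. With high probability,
\begin{equation}\label{eq:localize}
\Fh(0;y)\ge\Fl(z_1)-\log(2k_0).
\end{equation}

It remains to travel from $y$ to $z$. We have $\mu_{z-y}(\eta)\ge\mu_{z-z_1}(\eta)$ and $|\mu_{z-y}'(\eta)|\le Ck_0$. By \eqref{eq:convex} and \eqref{eq:choices}, $\mu_{z-y}^*\ge\mu_{z-z_1}(\eta)-o(\varsigma)$. The point $y$ is determined by the weights at levels up to $\lv(z_1)$, so it is independent of the later weights. Applying \ref{E1} conditionally on $y$ gives
\[
\Ff(y;z)-\omega_y\ge\mu_{z-z_1}(\eta)-o_\PP(\varsigma).
\]
Both $y$ and $z$ have height at least $d$. By Lemma~\ref{lem:barrier}(a) with $h=\lfloor d/3\rfloor$, the same bound holds with $\Fh(y;z)$ in place of $\Ff(y;z)$. Concatenating with \eqref{eq:localize}, we obtain
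\[
\Fl(z_1)+\mu_{z-z_1}(\eta)-o_\PP(\varsigma)\le\Fh(0;z)\le\Fl(z).
\]
The two variables in \eqref{eq:twobounds} have the same limit law, so $\Fh(0;z)$ has this limit as well. \qed

\end{document}
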